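# The Poisson Kernel and the Characteristic Operator as One Unitary

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [MS07], Muhly and Solel associate a Poisson kernel $K(\eta)$ and a characteristic operator $\Theta_\eta$ to each point $\eta$ in the open unit ball of a dual correspondence. Their Theorem 17 identifies the range of the kernel with the model space of [MS05], through the equation
$$K(\eta)K(\eta)^*+\Theta_\eta\Theta_\eta^*=I. \tag{1}$$
This note gives a short proof of (1), and deduces their Poisson formula from it. The proof rests on one observation: the whole row $[\,K(\eta)\ \ \Theta_\eta\,]$ is the value at $z=1$ of the classical characteristic function of a single strict contraction. Such a value is unitary, as one sees by cancelling one term from an equality of norms.

For row contractions, the kernel and equation (1) are due to Popescu [gP99], [gP06, Theorem 3.2]. The proof in [MS07] computes the diagonal and off-diagonal entries of $\Theta_\eta\Theta_\eta^*$. The usual shorter route to such identities expands $I-\Theta\Theta^*$ in resolvents and regroups it using the relations of a unitary colligation; see, for example, [BBFH07]. One can also use the Wold decomposition of the minimal isometric dilation, but must then match the resulting operator with the series for $\Theta_\eta$. Here no dilation is constructed and $\Theta_\eta\Theta_\eta^*$ is never expanded. The same step shows that both operators are bounded and isometric.

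The ingredients are known. The closest work is that of Benhida and Timotin [BT06, Section 4], who interpret the kernel and the characteristic function of a row contraction through Redheffer products. The contraction $R$ used below is the analogue of Popescu's reconstruction operator (see [gP08]), and [MS07, Theorem 14] already expresses $K(\eta)$ through its resolvent. Lemma 2 is classical [SF70, Chapter VI]. Its proof is the energy balance of systems theory, applied to a closed feedback loop; compare [rG09, Section 4] and [GGY08]. What I have not seen elsewhere is the identification of the entire row in formula (6). That formula turns into its own adjoint when $R$ and $R^*$ are exchanged, so the coisometry relation (1) needs no separate argument.

Section 2 contains the definitions and the lemma. Section 3 proves (1) and extends it to the closed ball. Section 4 derives the Poisson formula. These sections use only the elementary properties of tensor products recalled below. Section 5 is a supplement, giving a direct derivation of the curvature formula of [MS07].

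## 2. Preliminaries

Let $E$ be a $W^*$-correspondence over a $W^*$-algebra $M$, with left action $\varphi$, and let $\sigma$ be a normal representation of $M$ on a Hilbert space $H$. As usual, these actions are unital. Put
$$H_n=E^{\otimes n}\otimes_\sigma H,\qquad H_0=H,\qquad \mathcal H=\mathcal F(E)\otimes_\sigma H=\bigoplus_{n\ge0}H_n,$$
and write $I_n$ for the identity of $E^{\otimes n}$. If $A$ intertwines two normal representations of $M$, then $I_n\otimes A$ is well defined and has norm at most $\|A\|$. The operation $A\mapsto I_n\otimes A$ preserves sums, products and adjoints, and hence positive square roots.

The dual $E^\sigma$ consists of the bounded operators $\eta:H\to H_1$ such that $\eta\sigma(a)=(\varphi(a)\otimes I)\eta$ for all $a\in M$. Its open unit ball is $\mathbb D(E^\sigma)$. For $\|\eta\|\le1$, set
$$\Delta_*=(I-\eta^*\eta)^{1/2},\qquad \Delta=(I-\eta\eta^*)^{1/2},\qquad \eta^{(k)}=(I_{k-1}\otimes\eta)\cdots(I_1\otimes\eta)\eta,$$
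with $\eta^{(0)}=I_H$. When $\|\eta\|<1$, the operators $\Delta_*$ and $\Delta$ are invertible, so the defect spaces of [MS07] are $\mathcal D_*=H$ and $\mathcal D=H_1$.

**Definition 1.** The *Poisson kernel* $K(\eta):H\to\mathcal H$ is given by
$$K(\eta)h=\sum_{k\ge0}(I_k\otimes\Delta_*)\eta^{(k)}h. \tag{2}$$
The *characteristic operator* $\Theta_\eta:\mathcal F(E)\otimes H_1\to\mathcal H$ is given by $\Theta_\eta(\zeta\otimes g)=\zeta\otimes\theta_\eta g$, where
$$\theta_\eta g=-\eta^*g+\sum_{k\ge1}(I_k\otimes\Delta_*)(I_1\otimes\eta^{(k-1)})\Delta g.$$

Convergence and boundedness will be part of what is proved. (The displayed series for $\theta_\eta$ in [MS07] has the misprint $\eta^{(k-2)}$. The matrix entries used there to prove (1) agree with the definition above.)

Since $E^{\otimes n}\otimes H_1=H_{n+1}$, the domain of $\Theta_\eta$ is $\mathcal H\ominus H$, and the definition reads
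$$\Theta_\eta|_{H_{n+1}}=-I_n\otimes\eta^*+\sum_{k\ge0}(I_{n+1+k}\otimes\Delta_*)(I_{n+1}\otimes\eta^{(k)})(I_n\otimes\Delta). \tag{3}$$
Thus the row $[\,K(\eta)\ \ \Theta_\eta\,]$ acts from $\mathcal H$ to itself.

For a contraction $S$ on a Hilbert space, write $D_S=(I-S^*S)^{1/2}$.

**Lemma 2.** *Let $S$ be a contraction.*

1. *If $u=Su+D_{S^*}x$, then $\|D_Su-S^*x\|=\|x\|$.*
2. *If $\|S\|<1$, then $W(S):=-S^*+D_S(I-S)^{-1}D_{S^*}$ is unitary.*

**Proof.** We have $SD_S^2=D_{S^*}^2S$, so polynomial approximation of the square root gives $SD_S=D_{S^*}S$. The mixed terms therefore cancel on the left side of
$$\|Su+D_{S^*}x\|^2+\|D_Su-S^*x\|^2=\|u\|^2+\|x\|^2,$$
and this equality holds for all $u$ and $x$. Under the hypothesis of part 1, the first terms on the two sides are equal. Hence so are the second terms.

If $\|S\|<1$, the choice $u=(I-S)^{-1}D_{S^*}x$ shows that $W(S)$ is an isometry. Its adjoint is $W(S^*)$, which is an isometry for the same reason. ∎

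## 3. The Poisson Kernel and the Characteristic Operator

**Theorem 3.** *For every $\eta\in\mathbb D(E^\sigma)$, the row $[\,K(\eta)\ \ \Theta_\eta\,]$ is a unitary operator on $\mathcal F(E)\otimes_\sigma H$. In particular, $K(\eta)$ and $\Theta_\eta$ are isometries with orthogonal ranges, and*
$$K(\eta)K(\eta)^*+\Theta_\eta\Theta_\eta^*=I.$$

**Proof.** Let $R$ be the operator on $\mathcal H$ that maps each $H_n$ into $H_{n+1}$ by $I_n\otimes\eta$. Then $\|R\|=\|\eta\|<1$, and
$$R^k|_{H_n}=I_n\otimes\eta^{(k)},\qquad R^*|_{H_0}=0,\qquad R^*|_{H_{n+1}}=I_n\otimes\eta^*. \tag{4}$$
Hence $R^*R$ and $RR^*$ are diagonal, and
$$D_R|_{H_n}=I_n\otimes\Delta_*,\qquad D_{R^*}|_{H_0}=I,\qquad D_{R^*}|_{H_{n+1}}=I_n\otimes\Delta. \tag{5}$$
Substitute (4) and (5) into the norm convergent series
$$W(R)=-R^*+\sum_{k\ge0}D_RR^kD_{R^*}.$$
Term by term, the result is (2) on $H_0$ and (3) on $H_{n+1}$. So
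$$[\,K(\eta)\ \ \Theta_\eta\,]=-R^*+D_R(I-R)^{-1}D_{R^*}, \tag{6}$$
which is unitary by Lemma 2. ∎

**Remark 4.** The right side of (6) is the Sz.-Nagy–Foiaş characteristic function of $R^*$, evaluated at $1$. When $M=E=H=\mathbb C$, the space $\mathcal H$ is $H^2$ and $R$ is multiplication by $\eta z$. The unitary (6) then acts by
$$1\mapsto\frac{(1-|\eta|^2)^{1/2}}{1-\eta z},\qquad z^{n+1}\mapsto z^n\,\frac{z-\bar\eta}{1-\eta z}.$$
This is the decomposition of $H^2$ into the span of a Szegő kernel and the multiples of the corresponding Blaschke factor.

Equation (1) is asserted in [MS07] for the open ball. Part 1 of Lemma 2 also handles the boundary.

**Proposition 5.** *If $\eta\in E^\sigma$ and $\|\eta\|\le1$, then (2) and (3) define contractions on $H$ and $\mathcal H\ominus H$, respectively, and (1) holds on $\mathcal H$.*

**Proof.** Define $R$ as before. Formulas (4) and (5) remain valid. If $y$ lies in a finite sum of the spaces $H_n$, then $u=\sum_{k\ge0}R^{*k}D_Ry$ is a finite sum and satisfies $u=R^*u+D_Ry$. By Lemma 2 with $S=R^*$, the map
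$$Vy=-Ry+\sum_{k\ge0}D_{R^*}R^{*k}D_Ry$$
extends to an isometry of $\mathcal H$.

Take adjoints block by block. For $x\in H_n$, the homogeneous components of $V^*x$ are $-R^*x$ and the vectors $D_RR^kD_{R^*}x$, $k\ge0$. These are the terms of (2) if $n=0$, and of (3) otherwise. Thus both series converge on each vector, $V^*=[\,K(\eta)\ \ \Theta_\eta\,]$, and (1) is the equation $V^*V=I$. ∎

## 4. Point Evaluations

The Hardy algebra $H^\infty(E)$ is the ultraweakly closed algebra on $\mathcal F(E)$ generated by the left action $\varphi_\infty(M)$ and the creation operators $T_\xi:\zeta\mapsto\xi\otimes\zeta$, $\xi\in E$. For $\eta\in\mathbb D(E^\sigma)$, the evaluation $X\mapsto\widehat X(\eta^*)$ of [MS04] is the ultraweakly continuous representation on $H$ determined by
$$\widehat{\varphi_\infty(a)}(\eta^*)=\sigma(a),\qquad \widehat{T_\xi}(\eta^*)h=\eta^*(\xi\otimes h). \tag{7}$$
There is clearly at most one such representation. Its existence need not be assumed, since the following proof of [MS07, Theorem 12] constructs it.

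**Theorem 6.** *For $\eta\in\mathbb D(E^\sigma)$ and $X\in H^\infty(E)$,*
$$\widehat X(\eta^*)=K(\eta)^*(X\otimes I)K(\eta),\qquad (X^*\otimes I)K(\eta)=K(\eta)\widehat X(\eta^*)^*.$$

**Proof.** Write $K=K(\eta)$, and consider the ultraweakly continuous, completely contractive map $\pi(X)=K^*(X\otimes I)K$.

The range of the isometry $\Theta_\eta$ is the closed span of the vectors $\zeta\otimes\theta_\eta g$. It is invariant under each $T_\xi\otimes I$ and $\varphi_\infty(a)\otimes I$, and therefore under each $X\otimes I$. By Theorem 3, this range is $\ker K^*$. Multiplying (1) on the left by $K^*(X\otimes I)$ now gives
$$K^*(X\otimes I)=\pi(X)K^*. \tag{8}$$
Multiplying (8) on the right by $(Y\otimes I)K$ shows that $\pi(XY)=\pi(X)\pi(Y)$.

By (2), we have $K^*h=\Delta_*h$ and $K^*(\xi\otimes h)=\eta^*(\xi\otimes\Delta_*h)$ for $h\in H$ and $\xi\in E$. Applying (8) to $h$ therefore yields
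$$\pi(\varphi_\infty(a))\Delta_*h=\sigma(a)\Delta_*h,\qquad \pi(T_\xi)\Delta_*h=\eta^*(\xi\otimes\Delta_*h).$$
Since $\Delta_*$ is onto, $\pi$ satisfies (7). This proves the first formula, and the second is the adjoint of (8). ∎

**Remark 7.** Let $\iota_H$ be the inclusion of $H$ in $\mathcal H$. By (6), $K(\eta)=D_R(I-R)^{-1}\iota_H$. Both $R$ and $D_R$ commute with the operators $T_\xi\otimes I$ and $\varphi_\infty(a)\otimes I$, and so with every $X\otimes I$. Consequently,
$$\widehat X(\eta^*)=\iota_H^*(I-R^*)^{-1}(I-R^*R)(I-R)^{-1}(X\otimes I)\iota_H.$$
This is [MS07, Theorem 14], where $R$ and $D_R$ are written $\rho(T_\eta)$ and $\rho(\Delta_*)$.

## 5. Curvature

Suppose now that $M$ is a semifinite factor with a fixed faithful normal semifinite trace, and let $d$ be the left dimension of $E$. The commutant of each normal representation of $M$ then has a natural normal trace, written $\operatorname{tr}$, and these traces are compatible with direct sums. We use two rules from [MS03, Section 2], the second being Lemma 2.7 there:
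$$\operatorname{tr}(A^*A)=\operatorname{tr}(AA^*),\qquad \operatorname{tr}(I_E\otimes B)=d\operatorname{tr}(B).$$
Here $A$ is any intertwiner of normal representations, and $B$ is any positive element of such a commutant.

The curvature of a point $\eta$ in the closed ball is
$$\kappa(\eta)=\lim_{m\to\infty}\frac{\operatorname{tr}(I-\eta^{(m+1)*}\eta^{(m+1)})}{1+d+\dots+d^m}. \tag{9}$$
Let $P_k$ be the projection onto $H_k$, and put $Y=K(\eta)K(\eta)^*$. Relative to the decomposition $\mathcal H=H\oplus(E\otimes\mathcal H)$, the curvature operator of [MS07] is
$$\Omega=\bigl(Y-(0\oplus(I_E\otimes Y))\bigr)\sum_{k\ge0}d^{-k}P_k.$$

Theorem 24 of [MS07], modelled on [gP01], says that $\kappa(\eta)=\operatorname{tr}\Omega$ when $d\ge1$. Some finiteness is implicit in that statement: for $M=E=\mathbb C$, $\eta=0$ and $\dim H=\infty$, the operator $\Omega=P_0-P_1$ has no trace. The version below makes the finiteness explicit. The averaging step in its proof comes from [gP01] and [MS03].

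**Theorem 8.** *Suppose $1\le d<\infty$, $\|\eta\|\le1$ and $\operatorname{tr}\Delta_*^2<\infty$. Then*
$$\kappa(\eta)=\sum_{k\ge0}\operatorname{tr}(P_k\Omega P_k).$$
*If $\Omega$ is of trace class, the hypothesis on $\Delta_*$ is automatic and the sum is $\operatorname{tr}\Omega$.*

**Proof.** Put $K_k=(I_k\otimes\Delta_*)\eta^{(k)}$ and $c_k=d^{-k}\operatorname{tr}(K_kK_k^*)$. Since $K_{k+1}=(I_E\otimes K_k)\eta$ and $\eta\eta^*\le I$, the numbers $c_k$ decrease from $c_0=\operatorname{tr}\Delta_*^2$ to a limit $c\ge0$.

Since $K_k^*K_k=\eta^{(k)*}\eta^{(k)}-\eta^{(k+1)*}\eta^{(k+1)}$, the quotient in (9) is the mean of $c_0,\dots,c_m$ with weights $1,d,\dots,d^m$. The sum of the weights diverges, so $\kappa(\eta)=c$.

The zeroth diagonal block of $\Omega$ is $\Delta_*^2$, with trace $c_0$. For $k\ge1$, the $k$th block is $d^{-k}(K_kK_k^*-I_E\otimes K_{k-1}K_{k-1}^*)$, with trace $c_k-c_{k-1}$. These traces sum to $c$. The last assertion follows from $P_0\Omega P_0=\Delta_*^2$ and the normality of the trace. ∎
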